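# Lower bounds on triangle rescattering in the decays of light axial vector mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the $K^*\bar KK$ triangle transitions of the light axial vector mesons near the $K^*\bar K$ threshold. Existing predictions fix the regulator and the direct couplings by a model, so they leave open whether short-distance terms can cancel the loop. In a threshold effective theory with a finite $K^*$ width, we find combinations of amplitudes from which these terms drop out. The $K^*\bar K$ rescattering is summed to all orders, and unitarity confines the isospin mixing that it generates to an explicit disc. With the couplings of Du and Zhao, an arbitrary complex $S$-wave direct coupling and arbitrary mixing, we obtain $\Gamma(b_1\to\phi\pi)\ge0.56$ MeV and $\Gamma(h_1(1415)\to\phi\pi^0)\ge9.4$ keV at an invariant mass of 1.40 GeV. Weaker bounds survive an additional $D$-wave coupling. We also obtain inequalities for the $3\pi$ and $\eta\pi\pi$ spectra of the $1^{++}$ states, and closed-form line shapes for $h_1(1415)\to K\bar K\pi^0$.

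## I. INTRODUCTION

The light axial vector mesons couple to $K^*\bar K+c.c.$ in an $S$ wave. After $K^*\to K\pi$ the two kaons can rescatter, and near 1.4 GeV this loop has a triangle singularity (TS) [1]. The mechanism was proposed for the isospin violation in $\eta(1405)\to3\pi$ [2] and for the $a_1(1420)$ [3]. It also enters the debate on the $f_1(1420)$ [4]. We write $f_1'$ and $h_1'$ for $f_1(1420)$ and $h_1(1415)$.

Du and Zhao [5] applied this loop to both axial vector nonets. They concluded that it drives the decays $f_1'\to\eta\pi\pi$ and $3\pi$, the OZI-violating $b_1\to\phi\pi$, and the isospin-violating $h_1'\to\phi\pi^0$. Their calculation uses a form factor, takes the direct scalar couplings from SU(3), and omits a direct $\phi\pi$ coupling.

Other treatments also fix the short-distance part by a model. Jing *et al.* [6] noted that the $\phi\pi$ loop needs a counterterm, left it out, and found a strong scale dependence in the isospin-conserving channel. Li *et al.* [7] recomputed the isospin-violating loop for the BESIII data [8], also without a counterterm. Wang, Liu and Zhao [9] classified the vertex dependence with a form factor. The recent three-body unitary analyses of the $f_1$ and $a_1$ systems [10,11] fit their short-range interactions to data.

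Two omitted effects matter. First, $\pi^0$–$\eta$ mixing gives a direct $h_1'\phi\pi^0$ coupling comparable to the loop (see the Appendix). Second, the splitting of the $K^*\bar K$ thresholds mixes the two isospin amplitudes before the $K^*$ decays. This is of the same order as the isospin breaking inside the triangle. Either effect could in principle cancel the predicted signal.

In this work we determine how much of the signal must survive. The resulting bounds hold for any production line shape, with or without a pole. To our knowledge they are new.

Several ingredients are known. The nonrelativistic scalar triangle is reviewed in Ref. [1], and the two-channel zero-range amplitude is familiar from the $X(3872)$ [12]. The $\phi\pi$ loop goes back to Ref. [13]. Its two tensor structures appear in Ref. [7], and the constraint of collinear kinematics on the $\phi$ spin was studied in Ref. [14]. Achasov, Kozhevnikov and Shestakov [15] related the $3\pi$ peak to the $K\bar K$ threshold amplitude at leading order in the kaon momenta.

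Section II gives the mixing and the loop functions. Sections III and IV treat the $1^{++}$ and $1^{+-}$ states. Numerical values are discussed in Section V, and Section VI concludes.

## II. ISOSPIN MIXING AND THE TRIANGLE LOOP

### A. Framework

Consider a neutral axial vector system of mass $W$ that decays into a $\pi^0$ and a pair of mass $m$. The index $j=c,n$ labels the charged and neutral strange mesons. For any quantity $x_j$ we write
$$x_\pm=x_c\pm x_n,\qquad \bar x=x_+/2 .$$
The effective theory is defined as follows.

- **(a)** The $K^*\bar K$ pair is produced at short distance in an $S$ wave, with definite isospin. It interacts through an isospin-symmetric zero-range force with any energy dependence and any inelasticity.
- **(b)** The $K^*$ has a constant complex mass, $M_j^2=m_{K^*_j}^2-im_{K^*}\Gamma_{K^*}$. Isospin is broken by the $K$ and $K^*$ masses and by the direct $\phi\pi$ couplings introduced below.
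- **(c)** The kaons rescatter through the $\phi$ in the $P$ wave, and through Flatté amplitudes for $a_0(980)$ and $f_0(980)$ in the $S$ wave. Inside the loop the kaons are nonrelativistic. The pion is relativistic.

All bounds below are statements in this theory. Its corrections are discussed in Section V.

### B. Mixing of the isospin amplitudes

Let $F_j(W)$ be the $K^*\bar K$ production amplitudes after all $K^*\bar K$ rescatterings. They can be measured from the $K^*$ bands of the $K\bar K\pi$ Dalitz plot. Let $k_j$ be the complex relative momenta, with $\mathrm{Re}\,k_j>0$. In the isospin basis, $F_{0,1}=(F_c\pm F_n)/\sqrt2$, the sum of bubbles satisfies
$$\begin{pmatrix}u_0-i\bar k&-ik_-/2\\-ik_-/2&u_1-i\bar k\end{pmatrix}\begin{pmatrix}F_0\\F_1\end{pmatrix}=\begin{pmatrix}\beta_0\\\beta_1\end{pmatrix}.\tag{1}$$
The functions $u_I(W)$ contain all bare poles and all other open channels. Unitarity requires $\mathrm{Im}\,u_I\le0$.

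Only one source term $\beta_I$ is nonzero. The row of the other isospin $I'$ then gives
$$\epsilon\equiv\frac{F_{I'}}{F_I}=\frac{ik_-/2}{u_{I'}-i\bar k}.$$
The denominator lies in the half-plane $\mathrm{Im}\,z\le-\mathrm{Re}\,\bar k$. Inversion maps this half-plane onto the disc with centre $i/(2\mathrm{Re}\,\bar k)$ and radius $1/(2\mathrm{Re}\,\bar k)$. Therefore
$$\epsilon=-\xi(1+w),\qquad |w|\le1,\qquad \xi=\frac{k_-}{4\,\mathrm{Re}\,\bar k}.\tag{2}$$
The source and the dynamics of the produced isospin have both dropped out. The calculations of Refs. [5–7] correspond to $\epsilon=0$, one point on the boundary of this disc.

The $K^{*0}K^0\pi^0$ and $K^{*+}K^+\pi^0$ couplings have opposite signs. The two kaon pairs are therefore fed with strengths
$$S_c=F(1+\epsilon),\qquad S_n=\mp F(1-\epsilon),\qquad F\equiv F_I/\sqrt2 .$$
From now on, upper signs refer to an isoscalar parent and lower signs to an isovector one. For any loop function $x_j$, the amplitude that feeds an isoscalar kaon pair is
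$$S_cx_c+S_nx_n=F(x_\mp+\epsilon x_\pm).\tag{3}$$
By Eq. (2), the bracket lies in the disc with centre and radius
$$Z[x]=x_\mp-\xi x_\pm,\qquad r[x]=|\xi x_\pm| .\tag{4}$$

### C. Loop functions

We work in the rest frame of the kaon pair, with the $z$ axis opposite to the pion momentum. Let $E_\pi$ and $q$ be the pion energy and momentum, and $\mathbf l$ the kaon momentum. Suppressing the index $j$, we define
$$p^2=\frac{m^2}{4}-m_K^2,\qquad\gamma=\frac{m+E_\pi}{W},\qquad Q=\frac{qm}{2\gamma W},$$
$$\zeta=\frac{M^2-m_K^2-m_\pi^2-mE_\pi}{2q},\qquad k^2=p^2+Q^2-2Q\zeta .\tag{5}$$

In the loop the spectator kaon is on shell, with energy $m/2+(l^2-p^2)/m$. The $K^*$ denominator is then
$$M^2-t=\frac{2\gamma W}{m}H^{-1},\qquad H=\frac1{(\mathbf l-Q\hat z)^2-k^2}.\tag{6}$$
This is exact for $l=p$, so the TS has its relativistic position, $p+k=Q$. The $k$ of Eq. (5) is the $K^*\bar K$ momentum up to a nearly constant factor, which cancels in $\xi$.

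Let $e$ be the polarization of the parent and $g$ the $K^{*+}K^+\pi^0$ coupling. Set
$$d=\frac{m_K^2-m_\pi^2}{m_{K^*}^2},\qquad \nu=\frac{3+d}{1-d}.$$
The numerator of the $K^*$ diagram is $g\,e\cdot[(1-d)p_K-(1+d)p_\pi]$. Up to an overall sign, the tree amplitude is
$$\mathcal M=S_j\,g(1-d)\,\frac{m}{2\gamma W}\,N H,\qquad N=\begin{cases}\gamma(\nu Q+l_z),&\text{longitudinal},\\ l_x,&\text{transverse}.\end{cases}\tag{7}$$
The charge-conjugate diagram doubles the even $K\bar K$ waves for $1^{++}$ and the odd waves for $1^{+-}$, and removes the others.

A rescattering inserts $(8\pi m)^{-1}\int d^3l/[2\pi^2(l^2-p^2-i0)]$. We need
$$J_{\{0,z,zz,xx\}}=\int\frac{d^3l}{2\pi^2}\frac{\{1,l_z,l_z^2,l_x^2\}\,H}{l^2-p^2-i0}.$$
With a spherical cutoff $\Lambda\to\infty$, the Appendix gives
$$J_0=\frac{i}{2Q}\ln\frac{p+k+Q}{p+k-Q},\qquad J_z=\zeta J_0+\frac{i(k-p)}{2Q},$$
$$J_{zz}=\zeta J_z+\frac{ik}{2}+\frac{2\Lambda}{3\pi},\qquad J_{xx}=\frac{p^2J_0-\zeta J_z}{2}+\frac{ik}{4}+\frac{2\Lambda}{3\pi}.\tag{8}$$
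The $S$-wave loop function and the two $P$-wave helicity functions are
$$\ell^S=\nu QJ_0+J_z,\qquad \ell^0=\nu QJ_z+J_{zz},\qquad \ell^1=J_{xx}.\tag{9}$$

## III. DECAYS OF AXIAL VECTOR MESONS WITH $J^{PC}=1^{++}$

### A. $f_1'\to f_0(980)\pi^0\to3\pi$

The $S$-wave $K\bar K$ scattering matrix is $[\kappa-i\,\mathrm{diag}(p_c,p_n)]^{-1}$. The matrix $\kappa$ is diagonal in isospin, with entries $\kappa_I(m)$ and $\mathrm{Im}\,\kappa_I<0$. Let $A^{(I)}$ be the amplitude that ends in the scalar meson of isospin $I$. Summing all kaon bubbles gives
$$(\kappa_0-i\bar p)A^{(0)}-\tfrac i2p_-A^{(1)}=\tfrac{F}{\sqrt2}\,(\ell^S_-+\epsilon\ell^S_+),\tag{10}$$
$$(\kappa_1-i\bar p)A^{(1)}-\tfrac i2p_-A^{(0)}=\tfrac{F}{\sqrt2}\,(\ell^S_++\epsilon\ell^S_-)+C_S\,qm .\tag{11}$$
Here $C_S(W)$ is an arbitrary complex amplitude for direct $a_0\pi$ production. The three $3\pi$ diagrams of Ref. [5] are the lowest iterations of these equations at $\epsilon=0$.

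Equation (7) and three-body phase space give the isobar spectra of $\pi\pi$ ($I=0$) and $\eta\pi^0$ ($I=1$):
$$\Gamma_I'\equiv\frac{d\Gamma_I}{dm}=\mathcal N\,|\mathrm{Im}\,\kappa_I|\,|A^{(I)}|^2,\qquad \mathcal N=\frac{g^2(1-d)^2qm^3}{96\pi^3W^5}.\tag{12}$$

Equation (10) does not contain $C_S$. Define $\rho_I=|\mathrm{Im}\,\kappa_I|/|\kappa_I-i\bar p|^2$. We take moduli in Eq. (10), apply the triangle inequality on the left, and use Eq. (4) on the right. The result is
$$\sqrt{\frac{\Gamma_0'}{\rho_0}}+\frac{|p_-|}{2}\sqrt{\frac{\Gamma_1'}{|\mathrm{Im}\,\kappa_1|}}\ \ge\ \sqrt{\frac{\mathcal N}{2}}\;|F|\,\big(|Z[\ell^S]|-r[\ell^S]\big).\tag{13}$$

This holds at every $(W,m)$, to all orders in both the $a_0$–$f_0$ and the $f_1$–$a_1$ mixing. It does not expand the triangle in the kaon momenta. The isospin-violating peak can be cancelled only at the price of a large $\eta\pi\pi$ yield.

### B. $f_1'\to a_0\pi$ and $a_1\to f_0\pi$

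Up to second order in isospin breaking, both allowed amplitudes obey
$$(\kappa_I-i\bar p)A^{(I)}=F\ell^S_+/\sqrt2+C_Sqm .$$
Divide by $qm$ and subtract the equations at two masses $m_1,m_2$ with the same $W$. The direct term cancels, and
$$\sum_{i=1,2}\left[\frac1{qm}\sqrt{\frac{\Gamma_I'}{\mathcal N\rho_I}}\,\right]_{m_i}\ge\frac{|F|}{\sqrt2}\left|\Big[\frac{\ell^S_+}{qm}\Big]_{m_1}-\Big[\frac{\ell^S_+}{qm}\Big]_{m_2}\right| .\tag{14}$$
A direct coupling can thus cancel the loop at one pair mass, but not across the scalar resonance.

## IV. DECAYS OF AXIAL VECTOR MESONS WITH $J^{PC}=1^{+-}$

### A. $b_1\to\phi\pi$ and $h_1'\to\phi\pi^0$

Set $m=m_\phi$. The vertex $K\bar K\to\phi$ is $2g_\phi\,\mathbf l\cdot\mathbf e_\phi$. With Eq. (7), the helicity amplitudes are $\mathcal M_0=G\gamma X_0$ and $\mathcal M_{\pm1}=GX_1$, where
$$G=\frac{g_\phi\,g\,(1-d)}{4\pi\gamma W}.$$

The decay has two independent Lorentz structures. The first, $e\cdot e_\phi$, is the leading ($S$-wave) coupling and adds the same amount $C$ to $X_0$ and $X_1$. The second, $(e\cdot p_\pi)(e_\phi\cdot p_\pi)$, has two more derivatives. We call it the $D$-wave coupling. It adds $C_D\propto q^2$ to $X_0$ alone. Hence
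$$X_0=F(\ell^0_\mp+\epsilon\ell^0_\pm)+C+C_D,\qquad X_1=F(\ell^1_\mp+\epsilon\ell^1_\pm)+C .\tag{15}$$
We let $C(W)$ be any complex function. It absorbs the divergence in Eq. (8), and the $S$-wave parts of $\omega$–$\phi$, $\rho$–$\phi$ and $\pi^0$–$\eta$ mixing and of nonresonant production.

The difference of the helicity amplitudes contains neither $C$ nor $\Lambda$:
$$X_0-X_1=F(D_\mp+\epsilon D_\pm)+C_D,$$
$$D\equiv\ell^0-\ell^1=\Big(\nu Q+\frac{3\zeta}{2}\Big)J_z-\frac{p^2}{2}J_0+\frac{ik}{4}.\tag{16}$$
It retains the whole TS. The coefficient of $J_0$ in $\ell^1$ is $(p^2-\zeta^2)/2$, which vanishes at the singular point $\zeta=p$. So the logarithm occurs only at helicity zero, and $C$ cannot cancel it there without creating transverse $\phi$ mesons.

To quantify this, we use the identity
$$\gamma^2|X_0|^2+2|X_1|^2=\frac{2\gamma^2|X_0-X_1|^2+|\gamma^2X_0+2X_1|^2}{\gamma^2+2}.$$
The width is $\Gamma=qmG^2(\gamma^2|X_0|^2+2|X_1|^2)/(24\pi W^3)$. Dropping the last term of the identity gives
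$$\Gamma(\phi\pi^0)\ge\mathcal K\,|X_0-X_1|^2,\qquad\mathcal K=\frac{g_\phi^2g^2(1-d)^2\,qm}{192\pi^3W^5(\gamma^2+2)}.\tag{17}$$

Now let $Z=Z[D]$ and $r=r[D]$, and write $[x]_+=\max(x,0)$. Three bounds follow, each valid for every $C$ and every unitary mixing.

**(A) No $D$-wave coupling.** The distance from the origin to the disc gives
$$\Gamma(\phi\pi^0)\ge\mathcal K|F|^2\,\big[\,|Z|-r\,\big]_+^2 .\tag{18}$$
The bound is optimal at each $W$. Equality holds when $w$ selects the point of the disc nearest the origin and $C$ is chosen so that $\gamma^2X_0+2X_1=0$.

**(B) Any real $C_D/F$.** This covers a single resonance with real couplings. The disc can only move parallel to the real axis, so
$$\Gamma(\phi\pi^0)\ge\mathcal K|F|^2\,\big[\,|\mathrm{Im}\,Z|-r\,\big]_+^2 .\tag{19}$$

**(C) Any constant complex $C_D/(Fq^2)$.** Divide Eq. (16) by $Fq^2$ and subtract its values at two energies. The triangle inequality gives
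$$\sum_{i=1,2}\frac1{q_i^2}\sqrt{\frac{\Gamma(W_i)}{\mathcal K_i|F_i|^2}}\ \ge\ \delta\equiv\left|\frac{Z_1}{q_1^2}-\frac{Z_2}{q_2^2}\right|-\frac{r_1}{q_1^2}-\frac{r_2}{q_2^2}.\tag{20}$$

### B. $h_1'\to K\bar K\pi^0$

In the $K\bar K$ decay modes, the $\phi$ interferes with the isospin-allowed tree amplitude. References [6,7] added these amplitudes numerically for $K^+K^-$. The functions above give the result in closed form for both charge states.

The $P$-wave tree projections are $t^0=\langle l_z(\nu Q+l_z)H\rangle$ and $t^1=\langle l_x^2H\rangle$, averaged over the sphere $l=p$. In particular,
$$p\,t^0=\frac{\nu Q+\zeta}{2Q}\left(\frac\zeta2\ln\frac{\zeta+p}{\zeta-p}-p\right).\tag{21}$$
The $\phi$ scattering amplitude is $3\,\mathbf l'\cdot\mathbf l\;i\mathcal B_cR/p_c^3$, where
$$R=\frac{\Gamma_\phi/2}{\Gamma_\phi/2-i(m-m_\phi)}.$$
The branching fractions obey $\mathcal B_n=\mathcal B_c(p_n/p_c)^3$. The $P$ wave in channel $j$ is therefore the tree amplitude multiplied by
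$$1-\sigma_j^\lambda R,\qquad\sigma_j^\lambda=-\frac{i\,\mathcal B_jX_\lambda}{p_jS_jt_j^\lambda}.\tag{22}$$

The modulation $\sigma$ is linear in isospin breaking. The measurable combination $t^0\sigma^0-t^1\sigma^1$ is proportional to Eq. (16) and is again free of $C$.

We have $\mathrm{Re}\,R=|R|^2$, and $\mathrm{Im}\,R$ is odd in $m-m_\phi$. In a narrow symmetric window, the excess of events over the tree distribution is thus
$$\frac{\text{excess}}{\text{true }\phi\text{ yield}}=1-\frac{2\,\mathrm{Re}\,\sigma}{|\sigma|^2}.\tag{23}$$

## V. RESULTS AND DISCUSSIONS

### A. Parameters

All numbers are direct evaluations of the formulas above, with no fit. The masses are, in MeV:

| $K^+$ | $K^0$ | $K^{*+}$ | $K^{*0}$ | $\pi^0$ | $\phi$ |
|---|---|---|---|---|---|
| 493.677 | 497.611 | 891.67 | 895.55 | 134.977 | 1019.46 |

We use $m_{K^*}\Gamma_{K^*}=0.0447$ GeV$^2$, $d=0.285$ and $\mathcal B_c=0.491$. The couplings are those of Ref. [5]: $g=3.2$, $g_\phi=4.52$, and $|F|=2.17$, $3.09$ and $3.03/\sqrt2$ GeV for $f_1'$, $h_1'$ and $b_1^0$. Every width bound scales as $|F|^2$. In a production experiment, the measured $|F(W)|^2$ turns it into a bound on the spectrum.

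### B. The $1^{++}$ states

Take $W=1.42$ GeV and $m=0.991$ GeV, between the two kaon thresholds. Then
$$\ell^S_-=-1.52+1.73i,\qquad\ell^S_+=5.97+7.40i,\qquad\xi=0.0267-0.0097i .$$
Equation (4) gives $2.10\le|\ell^S_-+\epsilon\ell^S_+|\le2.64$, compared with 2.31 at $\epsilon=0$. No unitary $f_1$–$a_1$ mixing lowers this term by more than about 9%.

The $a_0$ couplings of Ref. [5] give $|\mathrm{Im}\,\kappa_1|=0.30$ GeV, and Eq. (13) becomes
$$\sqrt{\Gamma_0'/\rho_0}+0.057\,\mathrm{GeV}^{1/2}\sqrt{\Gamma_1'}\ \ge\ 0.039\ \mathrm{GeV}^{1/2}.$$
Removing the $\pi\pi$ signal at this mass would require $d\Gamma(\eta\pi^0\pi^0)/dm\ge0.46$. At that height, a 7 MeV interval would exhaust the whole $\eta\pi^0\pi^0$ width of about 3.3 MeV found in Ref. [5].

For Eq. (14), take the second mass at 1.019 GeV, where $\ell^S_+=1.66+6.25i$. The right-hand side is then 26% of the value that the left-hand side has for the loop alone. About a quarter of the summed amplitude survives any direct coupling.

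### C. The $1^{+-}$ states

Table I lists the loop functions. At its four energies, $\mathcal K=(4.67,\,4.67,\,4.64,\,4.61)\times10^{-4}$ GeV$^{-3}$.

**Table I.** Loop functions at $m=m_\phi$, in powers of GeV.

| $W$ | $q^2$ | $k_c$ | $k_n$ | $D_+$ | $D_-$ |
|---|---|---|---|---|---|
| 1.36 | 0.1327 | $0.0580+0.1396i$ | $0.0524+0.1545i$ | $0.325+0.183i$ | $-0.0027+0.0249i$ |
| 1.38 | 0.1543 | $0.0802+0.0991i$ | $0.0692+0.1147i$ | $0.348+0.319i$ | $-0.0273+0.0322i$ |
| 1.40 | 0.1777 | $0.1167+0.0668i$ | $0.1008+0.0773i$ | $0.259+0.445i$ | $-0.0476-0.0009i$ |
| 1.42 | 0.2030 | $0.1547+0.0494i$ | $0.1398+0.0547i$ | $0.153+0.463i$ | $-0.0274-0.0206i$ |

As an example, take the $h_1'$ at 1.40 GeV. One finds $\xi=0.0364-0.0241i$, $Z=(-0.0678-0.0109i)$ GeV and $r=0.0225$ GeV. Thus $|Z|-r=0.0461$ GeV, and Eq. (18) gives 9.4 keV. Table II collects the bounds.

**Table II.** Lower bounds on $\Gamma(\phi\pi^0)$.

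| $W$ (GeV) | $b_1$, A (MeV) | $b_1$, B (MeV) | $h_1'$, A (keV) | $h_1'$, B (keV) |
|---|---|---|---|---|
| 1.36 | 0.29 | 0.07 | 2.0 | 1.0 |
| 1.38 | 0.46 | 0.21 | 6.6 | 0.3 |
| 1.40 | 0.56 | 0.41 | 9.4 | 0 |
| 1.42 | 0.50 | 0.45 | 5.0 | 1.4 |

We note three consequences.

- **The $b_1$ signal cannot be regulated away.** Removing loop momenta above $\Lambda$ lowers each $D_j$ by the same real amount, $(2Q^2/\pi\Lambda)(2\nu/3+8/15)$, up to $O(\Lambda^{-3})$. This is a real $C_D/F$, so bound B for the $b_1$ is independent of it. For the $h_1'$ the shift enters only multiplied by $\epsilon$, and $\Lambda=0.8$ GeV changes bound A by at most about 10%.

- **Mixing can enhance the $h_1'$ signal but cannot remove it.** At 1.40 GeV, $\mathcal K|X_0-X_1|^2$ ranges from 9.4 to 37 keV over the disc, compared with 10.0 keV at $\epsilon=0$. The earlier calculations lie close to the least favourable point.

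- **A complex $D$-wave coupling does not remove either signal.** For the $h_1'$ at 1.38 and 1.42 GeV, Eq. (20) has $\delta=0.188$ GeV$^{-1}$. The width then exceeds 1.1 keV at one of these energies at least. For the $b_1$ at 1.36 and 1.42 GeV, $\delta=1.89$ GeV$^{-1}$ and the corresponding width is 0.048 MeV.

Table III shows the line shape (22) at $\epsilon=C=C_D=0$, the setting of Refs. [5–7]. These entries are predictions for that setting, not bounds.

**Table III.** Helicity-zero $P$ wave of $h_1'\to K\bar K\pi^0$. The fourth and fifth columns give the intensity at $m=m_\phi$ relative to the tree level.

| $W$ (GeV) | $\sigma_c^0$ | $\sigma_n^0$ | $K^+K^-$ | $K^0\bar K^0$ | Eq. (23), $K^+K^-$ |
|---|---|---|---|---|---|
| 1.36 | $0.15-0.19i$ | $-0.18+0.19i$ | 0.76 | 1.43 | $-4$ |
| 1.38 | $0.16-0.13i$ | $-0.20+0.11i$ | 0.72 | 1.45 | $-6.5$ |
| 1.40 | $0.14-0.05i$ | $-0.14+0.02i$ | 0.75 | 1.30 | $-12$ |
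| 1.42 | $0.08-0.02i$ | $-0.07+0.01i$ | 0.85 | 1.15 | $-22$ |

The $\phi$ appears as a dip in $K^+K^-$ and a peak in $K_SK_L$. The deficit in $K^+K^-$ is 4 to 22 times the true $\phi$ yield, so subtracting an incoherent non-$\phi$ background does not measure that yield. The $\pi^0$–$\eta$ term of the Appendix deepens the dip, because it has $C/F<0$ and $\mathrm{Im}\,t_c^0>0$ at all four energies.

### D. Limits of the results

The bounds are not proved beyond assumptions (a)–(c).

- Relativistic corrections have relative size $Q^2/m_K^2\approx0.1$.
- Long-range pion exchange between $K^*$ and $\bar K$, which is included in Refs. [10,11], is omitted here. So is any long-range feedback of the kaon rescattering on $F_j$.
- Isospin breaking in the $K^*K\pi$ and $\phi K\bar K$ couplings shifts $\epsilon$ by up to about 0.02. This is negligible for the $b_1$. For the $h_1'$ it moves $Z$ by up to 0.01 GeV, about a quarter of $|Z|-r$ near 1.39 GeV. It can substantially weaken bounds B and C.
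- If the source contains both isospins, Eq. (2) must be replaced by the measured ratio $F_n/F_c$. Equations (10), (16) and (17) are unchanged.

In the $1^{++}$ sector we have bounded spectra, not integrated widths. The bounds do not decide whether the $f_1(1420)$ is a pole.

## VI. CONCLUSIONS

We have turned the model estimates of Ref. [5] into inequalities that allow for arbitrary leading direct couplings and for all orders of zero-range $K^*\bar K$ rescattering.

For the $1^{++}$ states, Eq. (13) ties the $3\pi$ and $\eta\pi\pi$ spectra to the $K^*\bar K$ amplitude, and Eq. (14) limits the cancellation in the allowed channels. For the $1^{+-}$ states, the difference of the two helicity amplitudes is finite and contains the whole TS. It gives the optimal bound (18), and the bounds (19) and (20) in the presence of a $D$-wave coupling.

These results can be tested by measuring the $K^*$ bands and the rescattering channel in the same reaction. Suitable examples are $J/\psi\to\pi K\bar K\pi$ together with $J/\psi\to\phi\pi\pi$, and $J/\psi\to\eta\pi^0K^+K^-$ together with $J/\psi\to\eta\pi^0K_SK_L$.

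## APPENDIX

**Loop integrals.** The Fourier transform of $(l^2-p^2-i0)^{-1}$ is $e^{ipr}/4\pi r$. Since $\mathrm{Im}(p+k)>0$,
$$J_0=\int_0^\infty dr\,e^{i(p+k)r}\frac{\sin Qr}{Qr}=\frac i{2Q}\ln\frac{p+k+Q}{p+k-Q}.$$
With the measure $d^3l/2\pi^2$ and $l<\Lambda$, up to $O(1/\Lambda)$,
$$\int\frac1{l^2-p^2}=\frac{2\Lambda}\pi+ip,\qquad\int H=\frac{2\Lambda}\pi+ik,\qquad\int l_zH=Q\Big(\frac{4\Lambda}{3\pi}+ik\Big).$$
The identity $2Q(l_z-\zeta)=(l^2-p^2)-H^{-1}$ reduces $J_z$ and $J_{zz}$ to these integrals. The trace relation $J_{zz}+2J_{xx}=p^2J_0+\int H$ then gives $J_{xx}$. This proves Eq. (8).

At large $l$, the angular average of $(\nu Ql_z+l_z^2-l_x^2)H$ is $Q^2(2\nu/3+8/15)/l^2+O(l^{-4})$. Integrating above $\Lambda$ gives the shift of $D$ quoted in Section V.

**The $\pi^0$–$\eta$ term.** For an $s\bar s$ state $h$, the Lagrangian $\mathrm{Tr}[B^\mu\{V_\mu,P\}]$ of Ref. [5] gives
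$$F\,h^\mu(K^{*+}_\mu K^-+\dots+2\phi_\mu\eta_s).$$
At leading chiral order, the physical $\pi^0$ contains $\eta_s$ with amplitude $\theta=-\sqrt{2/3}\times0.0105$. The direct amplitude is $-2F\theta\,\mathbf e\cdot\mathbf e_\phi$.

With the $VPP$ Lagrangian of Ref. [5], the vertices are $-g\,e_{K^*}\cdot(p_{K^+}-p_\pi)$ and $2g_\phi\,\mathbf l\cdot\mathbf e_\phi$. The transverse loop amplitude is then $-GF\ell^1_-\,\mathbf e\cdot\mathbf e_\phi$. Hence $C/F=2\theta/G\simeq-0.03$ GeV, which is comparable to $|D_-|$ in Table I.
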